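# A short proof of regularity for superquadratic curvature functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwert, Lamm and Li proved that, for $p>2$, the $W^{2,p}$ immersed surfaces that are critical for $\int(1+|A|^2)^{p/2}$ or $\int(1+|H|^2)^{p/2}$ are real analytic. They used a separate argument for each functional. We give one short proof for both, valid for all $p>2$ and in every codimension. It rests on a single Caccioppoli inequality, used twice.

## 1. Introduction

Let $\Sigma$ be a closed surface and $2<p<\infty$. For an immersion $f\in W^{2,p}(\Sigma,\mathbb R^n)$ with induced metric $g$, second fundamental form $A$ and mean curvature vector $H$, put

$$
\mathcal E^p(f)=\frac14\int_\Sigma(1+|A|^2)^{p/2}\,d\mu_g,\qquad
\mathcal W^p(f)=\frac14\int_\Sigma(1+|H|^2)^{p/2}\,d\mu_g .
$$

The following is the main theorem of Kuwert, Lamm and Li [KLL].

**Theorem 1.** *If $f$ is a critical point of $\mathcal E^p$ or of $\mathcal W^p$, then the local graph representations of $f$ are smooth, and in fact real analytic.*

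### Known proofs

The difficulty is to show that the graph function $u$ is $C^{2,\alpha}$. Classical theory does the rest. In [KLL] this takes two independent arguments, and the authors remark that neither readily covers the other functional.

- For $\mathcal W^p$, test functions are built from auxiliary Dirichlet problems in three stages. These give $D^2u\in L^q$ for all $q<\infty$, then $W^{1,2}$ regularity of $(1+|H|^2)^{p/2-1}H$, and then its $W^{1,2+\gamma}$ regularity.
- For $\mathcal E^p$, hole filling gives power decay of the energy. Difference quotients and a weighted inequality of Morrey then give $u\in W^{3,2}$. Next, an adaptation of the Gehring type lemma of Bildhauer, Fuchs and Zhong [BFZ], the Moser–Trudinger inequality and an Orlicz–Sobolev embedding give $u\in C^2$. A second hole filling gives $u\in C^{2,\alpha}$.

Bernard and Rivière [BR] gave another proof of smoothness for $\mathcal W^p$, and for more general functions of $H$, written for $n=3$. It uses conformal coordinates, conservation laws and integrability by compensation. For $\mathcal E^p$ they prove higher integrability estimates when $p$ is close to $2$. Their $\varepsilon$-regularity estimates are uniform as $p\searrow2$, which we do not pursue. I know of no other proof of Theorem 1.

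### What is new

We treat both functionals at once. The proof needs no auxiliary boundary value problem, preliminary decay estimate, Gehring lemma, exponential integrability, Orlicz space or conformal coordinates.

Write $\langle z\rangle=(1+|z|^2)^{1/2}$. For maps $u$ from an open set $\Omega\subset\mathbb R^2$ to $\mathbb R^m$, let $\xi$ and $Q$ be the variables corresponding to $Du$ and $D^2u$.

**Theorem 2.** *Let $2<p<\infty$ and $F(\xi,Q)=J(\xi)\langle L(\xi)Q\rangle^p$, where the number $J(\xi)>0$ and the $\mathbb R^N$-valued linear map $L(\xi)$ depend real analytically on $\xi\in\mathbb R^{m\times 2}$. Assume that*

$$
L(\xi)(\lambda\otimes k\otimes k)\neq0\qquad\text{for }0\ne\lambda\in\mathbb R^m,\ 0\ne k\in\mathbb R^2. \tag{1}
$$

*Let $u\in W^{2,p}_{\rm loc}(\Omega,\mathbb R^m)$, and put $a=F_Q(Du,D^2u)$ and $b=F_\xi(Du,D^2u)$. If*

$$
\int a\cdot D^2\varphi+b\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega,\mathbb R^m), \tag{2}
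$$

*then $u$ is real analytic.*

The Caccioppoli inequality is proved in Section 3. In Section 4 we combine it with Hölder and Sobolev inequalities to get $u\in W^{3,2}_{\rm loc}$. The inequality contains a possibly unbounded weight $\rho^{p-2}$, where $\rho=\langle A\rangle$ or $\langle H\rangle$. The main observation, in Section 5, is that this weight does no harm. Since $\rho\ge1$ and $\rho\in W^{1,2}$, the ratio of $\rho$ to its mean on a small disc is close to $1$ in every averaged $L^t$ norm with $t<\infty$, and so is the reciprocal ratio. The weight therefore cancels, and ordinary hole filling gives $C^{2,\alpha}$ directly.

Several ingredients are borrowed. The test function is the one used for $\mathcal E^p$ in [KLL], following Morrey and L. Simon. Fractional difference estimates and their iteration are a standard device; see [Sa, Mi]. Hole filling is due to Widman [W]. The principle that a weight of small relative oscillation behaves like a constant is familiar from the theory of Muckenhoupt weights; see for instance [BDGP].

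### Theorem 2 implies Theorem 1

In a graph representation we have, after a rigid motion, $f=(\chi,u\circ\chi)$. Here $\chi$ is a $C^1$ diffeomorphism from an open subset of $\Sigma$ onto $\Omega\subset\mathbb R^2$. Since $f\in W^{2,p}$, both $\chi^{-1}$ and $u$ are in $W^{2,p}_{\rm loc}$.

Let $m=n-2$. For $\xi=(\xi_1,\xi_2)\in\mathbb R^{m\times2}$ put $f_i=(e_i,\xi_i)\in\mathbb R^n$, $g_{ij}=f_i\cdot f_j$ and $f^i=g^{ij}f_j$. Let $P$ be the orthogonal projection onto $\{f_1,f_2\}^\perp$. The energy of the graph is $\int F(Du,D^2u)$, with $J=\frac14\sqrt{\det g}$ and

$$
L(\xi)Q=P(0,Q_{ij})\otimes f^i\otimes f^j\quad\text{for }\mathcal E^p,\qquad
L(\xi)Q=g^{ij}P(0,Q_{ij})\quad\text{for }\mathcal W^p .
$$

These expressions are analytic in $\xi$. A nonzero vertical vector is not tangent to a graph, so $P(0,\lambda)\ne0$ for $\lambda\neq0$. Hence (1) holds in both cases. The energies are invariant under reparametrization, so the variations $f+t(0,\varphi\circ\chi)$ give (2). ∎

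The same reasoning applies with the trace-free part of $A$ in place of $A$.

## 2. Standard tools

Write $\tau_hw=w(\cdot+h)-w$ for $h\in\mathbb R^2$, and $\|\cdot\|_s$ for the $L^s$ norm. Besides the Sobolev and Poincaré inequalities, the proof of $C^{2,\alpha}$ regularity uses four textbook facts.

**(a) Calderón–Zygmund inequality** [St, Chapters III and IV]. If a constant map $L_0$ satisfies (1), then
$$\|D^2\psi\|_s\le C\|L_0D^2\psi\|_s$$
for compactly supported $\psi\in W^{2,s}(\mathbb R^2,\mathbb R^m)$, with one constant for all $s\in[\frac43,p]$. For $\mathcal E^p$ this is trivial, since $L_0$ is injective. For $\mathcal W^p$ it is the inequality $\|D^2\psi\|_s\le C\|\Delta\psi\|_s$ after a linear change of variables. In general it follows from Mikhlin's multiplier theorem.

**(b) Differences.** We have $\|\tau_hw\|_s\le|h|\,\|Dw\|_s$. For $s>2$, Morrey's inequality gives $\|\tau_hw\|_\infty\le C|h|^{1-2/s}\|Dw\|_s$. By Hölder's inequality, therefore,

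$$
\|\tau_hw\|_t\le C|h|^{1-2\varepsilon}\|Dw\|_s\qquad\text{if }\ s>2,\quad \frac1t=\frac1s-\varepsilon,\quad 0\le\varepsilon\le\frac1s .
$$

These estimates hold on $\mathbb R^2$, and also on a disc if the right-hand norm is taken over a larger disc.

**(c) Fractional Sobolev embedding.** Let $w\in L^p_{\rm loc}(\Omega)$ and $0<\sigma<2/p$. If $\|\tau_hw\|_p=O(|h|^\sigma)$ on compact subsets, then $w\in L^t_{\rm loc}$ whenever $\frac1t>\frac1p-\frac\sigma2$. Indeed, $w\in W^{\sigma',p}_{\rm loc}$ for all $0<\sigma'<\sigma$, and [DPV, Section 6] applies.

**(d) Morrey's growth theorem** [GT, Theorem 7.19]. Let $w\in W^{1,1}_{\rm loc}(\Omega)$ and $0<\alpha<1$. If $\int_{B_r(x)}|Dw|\le Cr^{1+\alpha}$ for small $r$, locally uniformly in $x$, then $w\in C^{0,\alpha}_{\rm loc}$.

The classical results that lead from $C^{2,\alpha}$ to analyticity are stated in Section 6.

## 3. The Caccioppoli inequality

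We begin the proof of Theorem 2. Put $\mathcal L\psi=L(Du)D^2\psi$. The theorem is local and $Du$ is continuous. We may therefore take $\Omega$ to be a small disc, with $u\in W^{2,p}(\Omega)\subset C^1(\overline\Omega)$, on which $L(Du)$ is so close to a constant that (a) gives

$$
\|D^2\psi\|_s\le C\|\mathcal L\psi\|_s\qquad\text{for }\psi\in W_0^{2,s}(\Omega,\mathbb R^m),\quad \tfrac43\le s\le p. \tag{3}
$$

The constant is independent of $s$. Throughout, constants may depend on $p$, $F$ and $u$. Set

$$
V=\langle D^2u\rangle,\qquad \rho=\langle\mathcal Lu\rangle,\qquad V_h=V+V(\cdot+h),\qquad \rho_h=\rho+|\mathcal L\tau_hu| .
$$

Then $1\le\rho_h\le CV_h$. For bounded $\xi$ we have

$$
|F_Q|+|F_{Q\xi}|\le C\langle Q\rangle^{p-1},\qquad |F_\xi|\le C\langle Q\rangle^p .
$$

In particular $a\in L^{p/(p-1)}$ and $|b|\le CV^p\in L^1$. By mollification, (2) holds for all compactly supported $\varphi\in W^{2,p}$.

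Consider concentric discs $B_r\subset B_{2r}\subset B_{3r}\Subset\Omega$ with $r\le1$, and let $T=B_{2r}\setminus B_r$. Choose $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, and $|D^j\eta|\le Cr^{-j}$ for $j=1,2$. By the product rule,

$$
\mathcal L(\eta^4v)=\eta^2\big(\eta^2\mathcal Lv+Y\big),\qquad |Y|\le CE(v),\qquad E(v):=\mathbf 1_T\Big(\frac{|Dv|}r+\frac{|v|}{r^2}\Big). \tag{4}
$$

**Lemma 3.** *Let $|h|<r$, let $\ell$ be an affine map, and put $v=\tau_hu-\ell$ and $\psi=\eta^4v$. Then*

$$
\int\rho_h^{p-2}|\mathcal L\psi|^2\le C\int\rho_h^{p-2}E(v)^2+CR, \tag{5}
$$

*where*

$$
R=\int V_h^{p-1}|\tau_hDu|\,|D^2\psi|+\int V^p\,|\tau_{-h}D\psi| .
$$

*The constant is independent of $h$, $\ell$ and the discs.*

*Proof.* Let $\Phi(z)=\langle z\rangle^p$, so that $F_Q=JL^{\mathsf T}\Phi'(LQ)$. To compute $\tau_ha$, change first $Q$ and then $\xi$. This gives

$$
\tau_ha=L(Du)^{\mathsf T}M_h\,\mathcal L\tau_hu+G_h, \tag{6}
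$$

where

$$
\begin{aligned}
M_h&=J(Du)\int_0^1\Phi''(\mathcal Lu+\theta\,\mathcal L\tau_hu)\,d\theta,\\
G_h&=\int_0^1F_{Q\xi}\big(Du+\theta\,\tau_hDu,\;D^2u(\cdot+h)\big)\,\tau_hDu\;d\theta .
\end{aligned}
$$

Thus $|G_h|\le CV_h^{p-1}|\tau_hDu|$.

The eigenvalues of $\Phi''(z)$ are comparable to $\langle z\rangle^{p-2}$. On at least a quarter of any segment, $|z|$ is at least half of its maximum over the segment. Hence the symmetric matrix $M_h$ has eigenvalues between $c\rho_h^{p-2}$ and $C\rho_h^{p-2}$, with $c>0$.

Testing (2) with $\tau_{-h}\varphi$, where $\varphi\in W^{2,p}$ is supported in $B_{2r}$, gives

$$
\int\tau_ha\cdot D^2\varphi+b\cdot\tau_{-h}D\varphi=0. \tag{7}
$$

Take $\varphi=\psi$. Since $\mathcal Lv=\mathcal L\tau_hu$, equation (6) yields $\int M_h\mathcal Lv\cdot\mathcal L\psi\le CR$.

Finally, let $X=\eta^2\mathcal Lv+Y$ as in (4), so that $\mathcal L\psi=\eta^2X$. Pointwise,

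$$
\begin{aligned}
M_h\mathcal Lv\cdot\mathcal L\psi=M_h(X-Y)\cdot X
&\ge\tfrac12M_hX\cdot X-\tfrac12M_hY\cdot Y\\
&\ge c\rho_h^{p-2}|\mathcal L\psi|^2-C\rho_h^{p-2}E(v)^2 .
\end{aligned}
$$

Integration proves (5). ∎

## 4. Third derivatives

**Lemma 4.** $u\in W^{3,2}_{\rm loc}(\Omega)$.

*Proof.* Apply Lemma 3 with $\ell=0$, so that $D^2\psi=\tau_hD^2u$ on $B_r$. In this proof constants may depend on the discs, but not on $h$.

Since $u\in C^1(\overline\Omega)$, we have $E(v)\le C$, and so $|\mathcal L\psi|\le C\rho_h$ by (4). As also $\rho_h\ge1$, the left side of (5) controls both $\|\mathcal L\psi\|_2^2$ and $\|\mathcal L\psi\|_p^p$. On the right side, $\rho_h$ is bounded in $L^p$ and $\|E(v)\|_p\le C|h|$. Hölder's inequality and (3) therefore give

$$
\|D^2\psi\|_2^2+\|D^2\psi\|_p^p\le C|h|^2+CR. \tag{8}
$$

We first show that $V\in L^{2p}_{\rm loc}$. Suppose that $V\in L^q_{\rm loc}$ for some $q$ with $p\le q\le q_*:=p^2/(p-1)$. This is true for $q=p$. Put

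$$
\varepsilon=\frac pq+\frac1p-1,\qquad\text{so that}\qquad0\le\varepsilon\le\frac1q\le\frac1p .
$$

Apply Hölder's inequality to the two integrals in $R$, with reciprocal exponents

$$
\Big(\frac{p-1}q,\ \frac1q-\varepsilon,\ \frac1p\Big)\qquad\text{and}\qquad\Big(\frac pq,\ \frac1p-\varepsilon\Big)
$$

respectively. Using (b) for $Du$ with $s=q$ and for $D\psi$ with $s=p$, we obtain

$$
R\le C|h|^{1-2\varepsilon}\|D^2\psi\|_p .
$$

Now (8) and Young's inequality give

$$
\|\tau_hD^2u\|_{L^p(B_r)}\le\|D^2\psi\|_p\le C|h|^\sigma,\qquad\sigma=\frac{1-2\varepsilon}{p-1}\in\Big(0,\frac2p\Big).
$$

By (c), $V\in L^t_{\rm loc}$ whenever

$$
\frac1t>\frac1p-\frac\sigma2=\frac1q-\frac1{p-1}\Big(\frac12-\frac1q\Big). \tag{9}
$$

Since $\frac12-\frac1q\ge\frac12-\frac1p>0$, each application lowers $1/q$ by a fixed amount. After finitely many steps we may take $q=q_*$. Then $\varepsilon=0$ and $\sigma=\frac1{p-1}>\frac1p$, so (9) allows $t=2p$.

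With $V\in L^{2p}_{\rm loc}$, Hölder's inequality and (b) give

$$
R\le\|V_h\|_{2p}^{p-1}\|\tau_hDu\|_{2p}\|D^2\psi\|_2+\|V\|_{2p}^p\|\tau_{-h}D\psi\|_2\le C|h|\,\|D^2\psi\|_2 ,
$$

where the norms are over $B_{2r}$ in the first product and over $B_{3r}$ in the second. By (8), $\|\tau_hD^2u\|_{L^2(B_r)}\le C|h|$, which proves the lemma. ∎

By Sobolev's embedding, $V\in L^t_{\rm loc}$ for every $t<\infty$. Since $|D\rho|\le C(|D^3u|+V^2)$, it follows that $\rho\in W^{1,2}_{\rm loc}$.

We can now let $h\to0$ in (5). Take $h=|h|e_i$, replace $\ell$ by $|h|\ell$, and divide by $|h|^2$. Locally, $\tau_hu/|h|\to\partial_iu$ in $W^{2,2}$, and hence in $W^{1,t}$, while $\rho_h\to\rho$ and $V_h\to2V$ in $L^t$, for every $t<\infty$. So the right side converges. Fatou's lemma on the left, along a subsequence, gives

$$
\int\rho^{p-2}|\mathcal L\psi|^2\le C\int\rho^{p-2}E(v)^2+C\int V^p|D^2\psi|, \tag{10}
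$$

where now $v=\partial_iu-\ell$ and $\psi=\eta^4v$.

## 5. Hölder continuity of the second derivatives

**Lemma 5.** *For every disc $\Omega'\Subset\Omega$ there is $\alpha\in(0,1)$ such that $u\in C^{2,\alpha}_{\rm loc}(\Omega')$.*

*Proof.* Consider discs with centre in $\Omega'$ and radius $r\le\min\{1,\frac14\operatorname{dist}(\Omega',\partial\Omega)\}$. All estimates below are uniform in the centre. We use the averaged norms

$$
[w]_t=\Big(\frac1{|B_{2r}|}\int_{B_{2r}}|w|^t\Big)^{1/t},
$$

which increase with $t$. Let $s\in[\frac43,2)$, to be chosen at the end, and define $t\ge4$ by $\frac1s=\frac12+\frac1t$. **The constants $C$ and $K$ below are independent of $r$ and $s$.**

*Step 1: the weight is almost constant.* Let $\mu$ be the mean of $\rho$ over $B_{2r}$, and put $\omega=(\rho/\mu)^{(p-2)/2}$. Because $\rho\ge1$ and $\mu\ge1$,

$$
\max\Big\{\frac\rho\mu,\frac\mu\rho\Big\}\le1+|\rho-\mu| .
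$$

In two dimensions the Sobolev–Poincaré inequality gives $[\rho-\mu]_{pt}\le C_t\|D\rho\|_{L^2(B_{2r})}$. The right side tends to zero with $r$, uniformly in the centre. So there is $r_s>0$ such that

$$
[\omega^{\pm1}]_t\le\big(1+[\rho-\mu]_{pt}\big)^{(p-2)/2}\le2\qquad\text{for }r\le r_s. \tag{11}
$$

From now on $r\le r_s$.

*Step 2: the weight cancels.* In (10), choose $\ell$ so that $v$ and $Dv$ have mean zero on the annulus $T$. The Poincaré inequality and the embedding $W^{1,4/3}(T)\subset L^4(T)$ give, by scaling,

$$
[E(v)]_4\le C[\mathbf 1_TD^3u]_{4/3}\le C[\mathbf 1_TD^3u]_s .
$$

Also $[V^p]_4\le Cr^{-1/2}$, since $V\in L^{4p}_{\rm loc}$.

By (3), Hölder's inequality and (11),

$$
[D^2\psi]_s\le C[\mathcal L\psi]_s\le C[\omega^{-1}]_t\,[\omega\mathcal L\psi]_2\le C[\omega\mathcal L\psi]_2 .
$$

On the other hand, dividing (10) by $\mu^{p-2}\ge1$ and using (11) again gives

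$$
\begin{aligned}
[\omega\mathcal L\psi]_2^2&\le C[\omega]_4^2\,[E(v)]_4^2+C[V^p]_4\,[D^2\psi]_{4/3}\\
&\le C[\mathbf 1_TD^3u]_s^2+Cr^{-1/2}[D^2\psi]_s .
\end{aligned}
$$

Together these imply

$$
[D^2\psi]_s\le C[\mathbf 1_TD^3u]_s+Cr^{-1/2}.
$$

On $B_r$ we have $D^2\psi=D^2\partial_iu$. Raise the last inequality to the power $s$, multiply by $|B_{2r}|$ and sum over $i=1,2$. Since $r^{2-s/2}\le r$, we get

$$
\int_{B_r}|D^3u|^s\le C\int_{B_{2r}\setminus B_r}|D^3u|^s+Cr. \tag{12}
$$

*Step 3: hole filling.* Put $e(r)=r+\int_{B_r}|D^3u|^s$. By (12), $e(r)\le K\big(e(2r)-e(r)\big)$ for some $K>1$. That is,

$$
e(r)\le2^{-\beta}e(2r)\quad\text{for }r\le r_s,\qquad\text{where }\beta=\log_2\Big(1+\frac1K\Big)\in(0,1).
$$

Iteration gives $e(r)\le C_sr^\beta$ for $r\le r_s$. Although $r_s$ and $C_s$ depend on $s$, the exponent $\beta$ does not. We may therefore choose $s=2-\beta/2$. By Hölder's inequality,

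$$
\int_{B_r}|D^3u|\le|B_r|^{1-1/s}\,e(r)^{1/s}\le C_s'\,r^{1+\alpha},\qquad\alpha=\frac{s-2+\beta}{s}=\frac\beta{2s}.
$$

Now (d), applied to $D^2u$, proves the lemma. ∎

## 6. Smoothness and analyticity

As in [KLL], the remaining step is classical. We give the details because the linearized system is elliptic only in the sense of Legendre–Hadamard. We use two results.

**Interior Schauder estimate** [Mo2, Chapter 6]. Let $j\ge0$, $0<\alpha<1$, and let $B'\Subset B$ be discs. Suppose that $v\in C^{j+2,\alpha}(\overline B)$ satisfies $\int(\mathcal AD^2v+G)\cdot D^2\varphi=0$ for all $\varphi\in C_c^\infty(B,\mathbb R^m)$. Suppose also that $\mathcal A,G\in C^{j,\alpha}(\overline B)$, and that $\mathcal AQ\cdot Q\ge c|Q|^2$ for some $c>0$ and all $Q=\lambda\otimes k\otimes k$. Then

$$
\|v\|_{C^{j+2,\alpha}(B')}\le C\big(\|G\|_{C^{j,\alpha}(B)}+\|v\|_{C^0(B)}\big),
$$

where $C$ depends on $\mathcal A$ only through $c$ and a bound for $\|\mathcal A\|_{C^{j,\alpha}(B)}$.

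**Analyticity** [Mo1]. A smooth solution of a real analytic nonlinear system is real analytic if the linearization of the system at that solution is elliptic.

*End of the proof of Theorem 2.* Suppose that $u\in C^{j+2,\alpha}_{\rm loc}(\Omega')$. By Lemma 5 this holds for $j=0$. Let $h=|h|e_i$ and $v=\tau_hu/|h|$. Since

$$
\tau_{-h}D\varphi=-|h|\int_0^1\partial_iD\varphi(\cdot-\theta h)\,d\theta,
$$

equations (6) and (7) give

$$
\int\big(\mathcal A_hD^2v+|h|^{-1}G_h\big)\cdot D^2\varphi-b_h\cdot\partial_iD\varphi=0,
$$

where $\mathcal A_h=L(Du)^{\mathsf T}M_hL(Du)$ and $b_h=\int_0^1b(\cdot+\theta h)\,d\theta$.

By their defining formulas, $v$, $\mathcal A_h$, $|h|^{-1}G_h$ and $b_h$ are locally bounded in $C^{j,\alpha}$, uniformly in $h$. Moreover $\mathcal A_hQ\cdot Q\ge c|L(Du)Q|^2$. By (1) and compactness, this is at least $c'|Q|^2$ for $Q=\lambda\otimes k\otimes k$.

The Schauder estimate therefore bounds $v$ locally in $C^{j+2,\alpha}$, uniformly in $h$. Letting $h\to0$ gives $u\in C^{j+3,\alpha}_{\rm loc}(\Omega')$. By induction $u$ is smooth in $\Omega'$, and hence in $\Omega$.

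Thus $u$ is a smooth solution of the analytic fourth order system (2). The leading coefficient of its linearization is $F_{QQ}=JL^{\mathsf T}\Phi''L$, which is elliptic by (1). Hence $u$ is real analytic. This proves Theorem 2, and with it Theorem 1. ∎
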